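\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Dfi}{Definition}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{A Short Proof of the Convergence Theorem in the Viscosity Method for Minimal Surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it Rivi\`ere proved that critical points of the area penalized by the second fundamental form converge, as the penalization is removed, to a parametrized integer stationary varifold. We give a short and elementary proof. It rests on an inequality for the first variation and on the topology of the disc. It needs no lower density bound, no rectifiability or constancy theorem for varifolds, and no quasiconformal change of parameter. It also shows that the multiplicity is one and that the logarithm in the entropy condition is unnecessary.}

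\medskip
\noindent{\bf Math. Class. 49Q05, 53A10, 58E12, 58E20}

\section{Introduction}

Since Douglas and Rad\'o, the usual way to produce a parametrized minimal surface has been to trade the area for the Dirichlet energy. For unstable surfaces this led to the works of Sacks and Uhlenbeck \cite{SU} and of Colding and Minicozzi \cite{CM}. The theory of Almgren and Pitts \cite{Pit} keeps the area and gives up the parametrization. The viscosity method of Rivi\`ere \cite{Ri1} keeps both.

Let $\Sigma$ be a closed oriented surface, $N^n\subset\R^m$ a closed sub-manifold, and $p>1$. On the space of $W^{2,2p}$ immersions $\Phi:\Sigma\to N^n$ one considers
\[
A^\sigma(\Phi):=\Area(\Phi)+\sigma^2F_p(\Phi),\qquad F_p(\Phi):=\int_\Sigma\big[1+|\II_\Phi|^2\big]^p\,dvol_{g_\Phi},
\]
where $g_\Phi$ is the induced metric and $\II_\Phi$ is the second fundamental form in $N^n$. Min-max arguments give critical points of $A^\sigma$, and the difficulty is to let $\sigma$ tend to zero.

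We recall how the limit is described. Let $A$ be the second fundamental form of $N^n$ in $\R^m$, with the sign for which harmonic maps solve $-\Delta u=A(u)(du,du)$. Surfaces may be disconnected, and the genus is then the sum of the genera of the components.

\begin{Dfi}\label{df-target}
A map $u\in W^{1,2}(S,N^n)$ on a closed Riemann surface $S$ is {\bf target harmonic} if, for almost every domain\footnote{That is, for $\Omega=\{\phi>t\}$, where $\phi$ is any smooth function and $t$ is almost any regular value. The trace of $u$ on $\p\Omega$ is then continuous.} $\Omega\subset S$ and every smooth $F:\R^m\to\R^m$ vanishing near $u(\p\Omega)$,
\be\label{targ}
\int_\Omega\big[\langle du,d(F(u))\rangle-A(u)(du,du)\cdot F(u)\big]\,dvol=0.
\ee
\end{Dfi}

This is the case of multiplicity one of the ``integer target harmonic'' maps of \cite{Ri1}, for which the integrand carries a bounded integer weight. The oriented varifold $\vf_u$ of a $W^{1,2}$ map $u$ is defined, in oriented local coordinates, by
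\[
\langle\vf_u,\varphi\rangle:=\int\varphi\Big(u,\frac{\p_1u\wedge\p_2u}{|\p_1u\wedge\p_2u|}\Big)\,|\p_1u\wedge\p_2u|\,dx .
\]
It is integer rectifiable by the area formula. We prove the following theorem.

\begin{Th}\label{th-main}
Let $\sigma_k\to0$ and let $\Phi_k$ be critical points of $A^{\sigma_k}$ with bounded area and
\be\label{entropy}
\sigma_k^2\,F_p(\Phi_k)\longrightarrow0 .
\ee
Then, along a subsequence, there exist a closed Riemann surface $(S,h_0)$ with $\mathrm{genus}(S)\le\mathrm{genus}(\Sigma)$ and a weakly conformal target harmonic map $\Phi_\infty:S\to N^n$ such that
\[
\lim_{k\to\infty}A^{\sigma_k}(\Phi_k)=\frac12\int_S|d\Phi_\infty|_{h_0}^2\,dvol_{h_0}.
\]
Moreover the oriented varifolds $\vf_{\Phi_k}$ converge as Radon measures to $\vf_{\Phi_\infty}$, which is a stationary integer varifold in $N^n$.
\end{Th}

This contains the main result of \cite{Ri1}, theorem I.1 there.\footnote{The orientation of $\Sigma$ and the area bound are tacit in that statement, whose conclusion involves oriented varifolds and a finite limit. The area bound is explicit in theorem III.1 of \cite{Ri1}.} That theorem assumes the stronger entropy condition $\sigma_k^2F_p(\Phi_k)=o(1/\log\sigma_k^{-1})$ and allows an integer multiplicity in the limit. The application to min-max values is deduced as in \cite{Ri1}. The smoothness of conformal target harmonic maps is a separate result \cite{Ri2,PR1}, which we do not use.

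The simplest earlier proof known to us is that of Pigati \cite{Pi}, written for $p=2$ and covering free boundaries as well. It shortens several steps of \cite{Ri1} and keeps the same scheme:
\begin{itemize}
\item a lower bound on area ratios, from a covering argument and a monotonicity formula carried down to the scale of the viscosity (this is where the logarithm is used);
\item the integrality of the limit;
\item a quasiconformal change of parameter, which makes the limit conformal;
\item an analysis of bubbles, necks and collars.
\end{itemize}
Pigati and Rivi\`ere \cite{PR2} proved that the multiplicity is one, for $p=2$ and under the logarithmic condition. They use an induction on scales which relies on \cite{Ri1} and on the regularity theory of \cite{PR1}. Gaia and Li \cite{GL} have simplified that induction.

Our strategy is to prove strong $W^{1,2}$ convergence directly, so that integrality and conformality need no separate proof. In section II we show that the first variation of the area is small on every test function whose oscillation along a path is controlled by that of the immersion. After this the viscosity plays no further role. Section III uses two such test functions. The first is built on a tree, and shows that a disc of small area carries almost no area far from its boundary. The second shows that most points of an almost flat disc are joined to the boundary by four paths, whose images stay in four cones. Since transversal paths in a disc must cross, there can be only one sheet. In section IV we cut the surface along short curves until the area no longer concentrates.

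Several ingredients are borrowed. Smoothing at scale $\sigma^{1/p}$ and localizing in the domain come from \cite{Ri1}. The estimate of lemma \ref{lm-first} and the use of smooth almost critical points come from \cite{Pi}. Lemma \ref{lm-ac} and the study of Lebesgue points follow both papers. Lemma \ref{lm-upper} and the tilt estimate (\ref{tilt}) are classical computations \cite{Al}. Lemma \ref{lm-tree} is analogous to the filigree lemma of Almgren and Simon \cite{AS}, and the function (\ref{def-h}) is a variant of the one in F.~Riesz's rising sun lemma. Apart from textbook analysis and plane topology, the only result we quote is Mumford's compactness theorem, in section IV.

\section{The first variation of the relaxed area.}

\subsection{Almost minimal sequences.}

Let $u$ be a smooth map from a closed Riemann surface into $N^n$, and let $w$ be a Lipschitz map from that surface into $\R^m$. The quantities
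\[
\nu_u:=\tfrac12|du|^2\,dvol,\qquad \T_u(w):=\int\big[\langle du,dw\rangle-A(u)(du,du)\cdot w\big]\,dvol
\]
do not depend on the choice of a conformal metric. For a scalar or vector valued $w$, let $[w]_u$ be the least constant such that
\[
|w(\gamma(1))-w(\gamma(0))|\le[w]_u\,\diam u(\gamma)\qquad\mbox{for every continuous path }\gamma,
\]
and set $\|w\|_u:=\sup|w|+[w]_u$. Then $\|w_1w_2\|_u\le\|w_1\|_u\|w_2\|_u$. If $[w]_u$ is finite, then $w$ is Lipschitz and $|dw|\le[w]_u|du|$ almost everywhere. Looking at the first and last visits of a path to $K$ gives the following rule.
\be\label{rule}
\begin{array}{l}
\mbox{If $w$ is continuous, equal to $X(u)$ on a closed set $K$,}\\
\mbox{and locally constant outside $K$, then }[w]_u\le\mathrm{Lip}(X).
\end{array}
\ee

\begin{Dfi}\label{df-am}
Let $\Sigma_k$ be closed connected Riemann surfaces of a fixed genus. A sequence of smooth maps $u_k:\Sigma_k\to N^n$ is {\bf almost minimal} if the measures $\nu_k:=\nu_{u_k}$ have bounded mass and, for some $\ep_k\to0$,
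\begin{itemize}
\item[(a)] $u_k$ is a conformal immersion outside a closed set $Z_k$ with $\nu_k(Z_k)\le\ep_k$;
\item[(b)] $|\T_{u_k}(w)|\le\ep_k\|w\|_{u_k}$ for every $w:\Sigma_k\to\R^m$.
\end{itemize}
\end{Dfi}

The sets $Z_k$ will be the discs that we glue in after cutting. Outside $Z_k$ the differential $du_k$ is $\la$ times an isometry, and $\nu_k=\la^2dvol$. In section III all integrands are $O(|du_k|^2)$ uniformly in $k$, so $Z_k$ only contributes terms which tend to zero.

\subsection{The critical points of $A^\sigma$ are almost minimal.}

In this subsection $u$ is a smooth immersion, $\Sigma$ carries the induced metric, and $f:=1+|\II_u|^2$. Since $\nabla^2u=\II_u-A(u)(du,du)$, we have
\be\label{small-scale}
|\nabla^2u|\le C\sqrt f,\qquad\T_u(w)=-\int_\Sigma\mathrm{tr}\,\II_u\cdot w\ dvol .
\ee
Let $w^\top$ be the projection of $w$ onto $T_uN^n$. Then $\T_u(w)$ is the first variation of the area along $w^\top$.

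\begin{Lm}\label{lm-first}
For every smooth $w:\Sigma\to\R^m$,
\[
\big|DA^\sigma(u)\cdot w^\top-\T_u(w)\big|\le C\sigma^2\int_\Sigma\Big[f^p\,(|w|+|dw|)+f^{p-\frac12}\,|\nabla^2w|\Big]dvol ,
\]
where $C$ depends only on $p$ and $N^n$.
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-first}.} Let $u_t$ be a variation of $u$ in $N^n$ with velocity $v=w^\top$. Work at the center of normal coordinates for $g_u$. We have $(\II_{u_t})_{ij}=\Pi_t\,\p_{ij}u_t$, where $\Pi_t$ is the projection onto the normal space of $u_t$ in $TN^n$. Both $\Pi_t$ and $g_{u_t}$ are smooth functions of $(u_t,\p_1u_t,\p_2u_t)$. At $t=0$ this triple lies in the compact set of orthonormal 2-frames of $N^n$, so the $t$-derivatives of $\Pi_t$ and $g_{u_t}$ are $O(|v|+|dv|)$. By (\ref{small-scale}), the $t$-derivative of $\II_{u_t}$ is then $O(\sqrt f\,(|v|+|dv|)+|\nabla^2v|)$. This gives the bound with $v$ in place of $w$ on the right. Finally $|v|+|dv|\le C(|w|+|dw|)$ and $|\nabla^2v|\le C(\sqrt f\,|w|+|dw|+|\nabla^2w|)$. \hfill$\Box$

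\begin{Prop}\label{pr-am}
Under the assumptions of theorem \ref{th-main}, with $\Sigma$ connected, there are smooth immersions $u_k$, as close as we like to $\Phi_k$ in $W^{2,2p}$, which form an almost minimal sequence for their induced conformal structures.
\end{Prop}

\noindent{\bf Proof of proposition \ref{pr-am}.} Put $\ell_k:=\sigma_k^{1/p}$. In coordinates, the integrand of $A^\sigma$ is a smooth function of $(\Phi,\nabla\Phi,\nabla^2\Phi)$ with growth $2p$ in the last variable, so $A^\sigma$ is $C^1$. Hence we can choose smooth $u_k$ so close to $\Phi_k$ that the area bound and (\ref{entropy}) persist and
\be\label{almost-crit}
|DA^{\sigma_k}(u_k)\cdot w^\top|\le\ell_k^2\,\big(\|w\|_{L^\infty}+\|dw\|_{L^\infty}+\|\nabla^2w\|_{L^{2p}}\big).
\ee
The norms are those of $g_{u_k}$; they control a fixed $W^{2,2p}$ norm uniformly as $u_k$ approaches $\Phi_k$. Condition (a) holds with $Z_k=\emptyset$. To prove (b) we drop the index $k$ and set $b:=\ell\sqrt f$, so that $\int b^{2p}=\sigma^2F_p(u)\to0$.

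Let $\|w\|_u\le1$. Take a smooth partition of unity $(\chi_a)$ on $\R^m$, with $\chi_a$ compactly supported in an open ball $B_a$ of radius $\ell$. We ask that these balls have bounded overlap and that $|D^j\chi_a|\le C\ell^{-j}$ for $j=1,2$. For each $a$ and each connected component $\omega$ of $u^{-1}(B_a)$, choose a point $x_{a,\omega}\in\omega$ and put $\chi_{a,\omega}:=\mathbf 1_\omega\,\chi_a(u)$. The nonzero $\chi_{a,\omega}$ form a finite smooth partition of unity on $\Sigma$. Define
\[
\tilde w:=\sum_{a,\omega}\chi_{a,\omega}\,w(x_{a,\omega}).
\]
On $\omega$ we have $|w-w(x_{a,\omega})|\le2\ell$. For $j=1,2$ we may write $\nabla^j\tilde w=\sum(w(x_{a,\omega})-w)\nabla^j\chi_{a,\omega}$. With (\ref{small-scale}) this gives
\[
|\tilde w-w|\le2\ell,\qquad|\tilde w|+|d\tilde w|\le C,\qquad|\nabla^2\tilde w|\le C\ell^{-1}(1+b).
\]
Apply (\ref{small-scale}) to $w-\tilde w$, and apply lemma \ref{lm-first} and (\ref{almost-crit}) to $\tilde w$. We get
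\[
|\T_u(w)|\le C\int_\Sigma\big(b+b^{2p-1}+b^{2p}\big)\,dvol+C\ell .
\]
The right-hand side does not depend on $w$, and it tends to zero by H\"older's inequality. \hfill$\Box$

\section{The passage to the limit in a chart of small area.}

In this section $(u_k)$ is an almost minimal sequence. Constants may depend on $N^n$ and on $\sup_k\nu_k(\Sigma_k)$. We write $B_r(x)$ for discs in the plane and $B^m_s(q)$ for balls in $\R^m$. Our aim is the following result.

\begin{Th}\label{th-local}
There is $\ep_0>0$, depending only on $N^n$, with the following property. Let the unit disc $B$ be conformally embedded in each $\Sigma_k$. Assume that $\nu_k(B)\le\ep_0$ and that $u_k\rightharpoonup u_\infty$ weakly in $W^{1,2}(B)$. Then $u_\infty$ is weakly conformal and $u_k\to u_\infty$ strongly in $W^{1,2}_{loc}(B)$.
\end{Th}

The proof takes five lemmas. Within each proof we write $u$ for $u_k$.

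\begin{Lm}\label{lm-upper}{\bf[Upper Area Bound]}
For every $q\in\R^m$ and $s>0$,
\[
\limsup_{k\to\infty}\nu_k\big(u_k^{-1}(B_s^m(q))\big)\le Cs^2 .
\]
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-upper}.} After doubling $s$ we may assume $q\in N^n$. Take $w:=(u-q)/(|u-q|^2+s^2)$. Outside $Z_k$,
\[
\langle du,dw\rangle\ge\frac{s^2\,|du|^2}{(|u-q|^2+s^2)^2}.
\]
The component of $u-q$ normal to $T_uN^n$ is $O(|u-q|^2)$, so $|A(u)(du,du)\cdot w|\le C|du|^2$ with $C$ independent of $s$. The lemma follows from (b). \hfill$\Box$

\medskip
The next lemma replaces the lower bounds on area ratios of \cite{Ri1,Pi}. A disc of small area looks like a thin tree. We compare $u$ with a map $\bar u$ which follows that tree, one step behind $u$. Since $d\bar u$ has rank at most one, the field $u-\bar u$ is small and still increases the area at a definite rate.

\begin{Lm}\label{lm-tree}{\bf[No Area Far from the Boundary]}
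There are $\ep_0,s_0>0$, depending only on $N^n$, with the following property. Let $s\le s_0$, and let $D_k\subset\Sigma_k$ be smooth closed discs with $\nu_k(D_k)\le\ep_0$ and $u_k(\p D_k)\subset B^m_s(q)$. Let $W_k$ be the connected component of $D_k\cap u_k^{-1}(B^m_{2s}(q))$ which contains $\p D_k$. Then $\nu_k(D_k\setminus W_k)\to0$.
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-tree}.} Fix $\delta>0$ so small that $22\,\delta\,|A(u)(du,du)|\le|du|^2/12$ for all maps $u$ into $N^n$. Put $\ep_0:=\delta^2/4$ and $s_0:=\delta/2$.

\medskip
\noindent{\bf Step 1 : The tree.} Suppose we are given a smooth closed disc $D\subset D_k$ and a point $q_D$ with $u(\p D)\subset B^m_\delta(q_D)$. The coarea formula gives
\[
\int_{10\delta}^{11\delta}dt\int_{D\cap\{|u-q_D|=t\}}|du|\,dl\le2\nu_k(D)\le\frac{\delta^2}2 .
\]
So $|u-q_D|$ has a regular value $t\in[10\delta,11\delta]$ whose level curves in $D$ have images of total length less than $\delta$. Let $U_D$ be the component of $D\cap\{|u-q_D|<t\}$ containing $\p D$. Since $D$ is a disc, $D\setminus U_D$ is a finite disjoint union of closed discs bounded by level curves. We call them the {\it children} of $D$. For each child $D'$ choose $q_{D'}\in u(\p D')$. Then $u(\p D')\subset B^m_\delta(q_{D'})$ and $|q_{D'}-q_D|\le11\delta$, and the construction can be repeated in $D'$.

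We start it from $D_k$ with $q_{D_k}:=q$. Observe that
\be\label{gap}
\diam u(\gamma)\ge9\delta\quad\mbox{for every path $\gamma$ joining $\p D$ to a child of $D$.}
\ee
As $u$ is Lipschitz, there are only finitely many generations. The sets $U_D$ form a partition of $D_k$.

\medskip
\noindent{\bf Step 2 : The map $\bar u$.} Let $\zeta$ be $0$ on $[0,\delta]$, $1$ on $[10\delta,\infty)$, and affine in between. Define $\zeta_D$ to be $0$ outside $D$, $\zeta(|u-q_D|)$ on $U_D$, and $1$ on the children of $D$. By (\ref{rule}), $[\zeta_D]_u\le1/(9\delta)$. Let $\hat D$ denote the parent of $D$, and put
\[
\bar u:=q+\sum_{D\ne D_k}\zeta_D\,(q_D-q_{\hat D}).
\]
Thus $\bar u=q$ on $U_{D_k}$, and $\bar u=q_{\hat D}+\zeta(|u-q_D|)(q_D-q_{\hat D})$ on every other $U_D$. Hence, almost everywhere on $D_k\setminus Z_k$,
\be\label{rank-one}
|u-\bar u|\le22\,\delta,\qquad\langle du,d\bar u\rangle\le\tfrac{11}9\la^2\le\tfrac23|du|^2 .
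\ee

We claim that $\|\bar u\|_u\le C$. As $\bar u$ is uniformly bounded, it suffices to consider a path $\gamma$ from $x$ to $y$ with $\diam u(\gamma)<9\delta$. If $\zeta_D(x)\ne\zeta_D(y)$, then $\gamma$ meets $U_D$ and $D$ contains $x$ or $y$. By (\ref{gap}), $\gamma$ meets sets $U_D$ of at most two generations. Discs of one generation are disjoint, so at most four terms contribute to $\bar u(x)-\bar u(y)$. Each is at most $\frac{11}9\diam u(\gamma)$, which proves the claim.

\medskip
\noindent{\bf Step 3 : The test function.} Let $\psi$ be $0$ outside $D_k$, $(|u-q|/s-1)^+$ on $W_k$, and $1$ on $D_k\setminus W_k$. Put $w:=\psi\,(u-\bar u)$. By (\ref{rule}) and step 2, $\|w\|_u$ is bounded independently of $k$. On $W_k$ we have $\bar u=q$, and $\psi$ is a nondecreasing function of $|u-q|$. So the term containing $d\psi$ in $\langle du,dw\rangle$ is nonnegative. By (\ref{rank-one}), almost everywhere outside $Z_k$,
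\[
\langle du,dw\rangle-A(u)(du,du)\cdot w\ge\big(1-\tfrac23-\tfrac1{12}\big)\,\psi\,|du|^2=\tfrac14\,\psi\,|du|^2 .
\]
By (b), $\int\psi\,d\nu_k\to0$. \hfill$\Box$

\medskip
We now assume the hypotheses of theorem \ref{th-local}, with this $\ep_0$, and pass to a subsequence such that $\nu_k\rightharpoonup\nu_\infty$ on $B$. We use a standard consequence of Fatou's lemma and Rellich's theorem. For almost every regular level curve of a smooth function, the restriction of $u_\infty$ is in $W^{1,2}$, and some subsequence of $u_k$ converges to it uniformly on that curve. We call such curves {\it good}. Passing to these subsequences does not change $\nu_\infty$.

\begin{Lm}\label{lm-ac}{\bf[Absolute Continuity of the Limiting Measure]}
We have $\nu_\infty=\Theta\,dx$ for some $\Theta\in L^1(B)$.
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-ac}.} Let $B_{2r}(x)\subset B$. There is a good circle $\p B_\rho(x)$, with $r<\rho<2r$, such that
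\[
d:=\diam u_\infty(\p B_\rho(x))\le C\,\|\nabla u_\infty\|_{L^2(B_{2r}(x))}.
\]
For $r$ small, uniformly in $x$, we have $d<s_0$. For every $s\in(d,s_0)$, lemmas \ref{lm-tree} and \ref{lm-upper} give $\nu_\infty(B_r(x))\le Cs^2$. Hence
\[
\nu_\infty(B_r(x))\le C\int_{B_{2r}(x)}|\nabla u_\infty|^2\,dx .
\]
Divide by $r^2$, integrate in $x$ against a nonnegative test function, and let $r\to0$. This gives $\nu_\infty\le C|\nabla u_\infty|^2dx$. \hfill$\Box$

\medskip
It remains to identify $\Theta$. Let $Q=\overline{B_r(0)}\subset B$, let $u=u_k$, and let $e\in\R^m$ be a unit vector. For $x\in\Sigma_k$ define
\be\label{def-h}
h_e(x):=\inf_\gamma\ \max_{0\le t\le1}\Big[\tfrac9{10}\diam u(\gamma([0,t]))-e\cdot\big(u(\gamma(t))-u(x)\big)\Big],
\ee
where $\gamma$ ranges over the paths from $x$ to $\Sigma_k\setminus\mathrm{int}\,Q$. Then $h_e\ge0$, and $h_e=0$ outside $\mathrm{int}\,Q$. Roughly speaking, a point of $Q$ is a zero of $h_e$ when it can be joined to $\p Q$ inside a cone of axis $e$.

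Take a path from $x'$ to $x$ whose image has diameter $d$, and follow it by a competitor for $h_e(x)$. This gives
\[
h_e(x')\le\max\Big\{2d,\ h_e(x)+\tfrac9{10}d+e\cdot(u(x')-u(x))\Big\}.
\]
In particular $[h_e]_u\le2$. If $h_e(x')>0$ and the path is a short segment, then $2d<h_e(x')$, so the second term is the larger one. Therefore
\be\label{eikonal}
|d(h_e-e\cdot u)|\le\tfrac9{10}\la\qquad\mbox{a.e. on }\{h_e>0\}\setminus Z_k .
\ee

The next lemma is purely topological.

\begin{Lm}\label{lm-cross}{\bf[Crossing Lemma]}
Let $L:\R^2\to\R^m$ be linear and injective. Let $P$ be its image, $\pi$ the orthogonal projection onto $P$, and $(e_1,e_2)$ an orthonormal basis of $P$. Assume $|u-L|\le\beta$ on $\p Q$, with $\beta>0$. Let $G$ be the set of points of $Q$ at which $u$ is an immersion and
\[
\dist(u,L(\p Q))\ge30\beta,\qquad h_{e_1}=h_{-e_1}=h_{e_2}=h_{-e_2}=0 .
\]
Then $\pi\circ u$ is injective on $G$ and maps $G$ into $L(Q)$.
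\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-cross}.} Let $0<\eta<\beta$, $a\in G$ and $e\in\{\pm e_1,\pm e_2\}$. Since $h_e(a)=0$, there is a path $\gamma=\gamma_{a,e}$ in $Q$, from $a$ to a point $y\in\p Q$, such that
\be\label{cone}
\tfrac9{10}\diam u(\gamma([0,t]))\le e\cdot\big(u(\gamma(t))-u(a)\big)+\eta\qquad\mbox{for all }t .
\ee
The vector $V:=Ly-u(a)$ has length at least $30\beta$, so $e\cdot V\ge\frac9{10}|V|-3\beta\ge\frac8{10}|V|$. Put $z:=\pi(u(a))$. Then $Ly=z+\pi V$ lies in the open quadrant
\[
z+\{v\in P\ ;\ e\cdot v>|v|/\sqrt2\}.
\]
Thus all four quadrants meet the convex set $L(Q)$. Every open half-plane with $z$ on its boundary contains one of them, so $z$ is an interior point of $L(Q)$.

Suppose that $b\in G$ also projects to $z$. The endpoints of $\gamma_{a,e_1}$, $\gamma_{b,e_2}$, $\gamma_{a,-e_1}$, $\gamma_{b,-e_2}$ are sent by $L$ into the four successive quadrants around $z$. They therefore lie in this cyclic order on $\p Q$. Since $Q$ is a disc, one of the paths $\gamma_{a,\pm e_1}$ meets one of the paths $\gamma_{b,\pm e_2}$, at some point $c$.

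Let $d_a$ and $d_b$ be the diameters of the images of these two paths, stopped at $c$. The vector $v:=\pi(u(c))-z$ has length at most $\min(d_a,d_b)$. By (\ref{cone}),
\[
\tfrac9{10}(d_a+d_b)\le|e_1\cdot v|+|e_2\cdot v|+2\eta\le\sqrt2\,|v|+2\eta\le\frac{d_a+d_b}{\sqrt2}+2\eta .
\]
Hence $d_a+d_b\le11\eta$. So $a$ and $b$ are joined by paths whose images have arbitrarily small diameter. As $u$ is injective near $a$, this forces $a=b$. \hfill$\Box$

\begin{Lm}\label{lm-one}{\bf[Multiplicity One]}
Almost everywhere in $B$, $\Theta\le|\p_1u_\infty\wedge\p_2u_\infty|$.
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-one}.} Consider a Lebesgue point of both $\Theta$ and $\nabla u_\infty$, and take it as the origin. Let $L:=du_\infty(0)$. Let $\pi$ be the projection onto the image $P$ of $L$, and $\pi^\perp:=\mathrm{Id}-\pi$. Fix $\tau\in(0,1)$.

There are good circles $\p B_r(0)$, with $r\le\tau$ arbitrarily small, on which the oscillation of $u_\infty-L$ is less than $\tau r/2$. Fix such an $r$, small enough, and put $Q:=\overline{B_r(0)}$. After a translation of $\R^m$, and along a subsequence,
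\be\label{setup}
|u_k-L|\le\tau r\ \mbox{ on }\p Q,\qquad|\nu_k(Q)-\Theta(0)|Q||\le\tau r^2 .
\ee
We call a quantity {\it negligible} if its absolute value is at most $C\tau r^2+o(1)$ as $k\to\infty$, with $C$ independent of $\tau$, $r$ and $k$.

\medskip
\noindent{\bf Step 1 : Two negligible quantities.} The curve $\Gamma:=L(\p Q)$ is covered by $C/\tau$ balls of radius $\tau r$. By lemma \ref{lm-upper}, the set
\[
Y:=Q\cap\{\dist(u,\Gamma)<30\,\tau r\}
\]
has negligible $\nu_k$-measure.

Next, let $w$ vanish outside $\mathrm{int}\,Q$ and satisfy $[w]_u\le3$. Apply lemma \ref{lm-tree} to $Q$, with $q=0$ and $s=(|L|+2)r$. We have $|w|\le12s$ on $W_k$ and $|w|\le3\diam N^n$ everywhere. Therefore $\int|w|\,d\nu_k\le Cr^3+o(1)$, and (b) shows that
\be\label{flat}
\int_Q\langle du,dw\rangle\,dx\quad\mbox{is negligible.}
\ee

\noindent{\bf Step 2 : The tilt.} Let
\[
X(y):=\min\Big\{1,\Big(\frac{\dist(y,\Gamma)}{\tau r}-1\Big)^+\Big\}\,\pi^\perp y .
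\]
Since $|\pi^\perp y|\le\dist(y,\Gamma)$, the map $X$ is $3$-Lipschitz. Also $X(u)=0$ on $\p Q$. By (\ref{rule}) we may take $w=\mathbf 1_QX(u)$ in (\ref{flat}). On $Q\setminus Y$ the integrand equals $|\pi^\perp du|^2$. Hence
\be\label{tilt}
\int_Q|\pi^\perp du|^2\,dx\quad\mbox{is negligible.}
\ee
If $\dim P\le1$, then $|\pi^\perp du|^2\ge\la^2$ outside $Z_k$. So $\nu_k(Q)$ is negligible and $\Theta(0)\le C\tau$. Letting $\tau\to0$ proves the lemma in this case.

Assume now $\dim P=2$. Outside $Z_k$, both singular values of $\pi\,du$ have square at least $\la^2-|\pi^\perp du|^2$. Let $J$ be the absolute value of the Jacobian of $\pi\circ u$. Then, for every unit vector $e\in P$,
\be\label{sing}
|d(e\cdot u)|^2\ge\la^2-|\pi^\perp du|^2,\qquad J\ge\la^2-|\pi^\perp du|^2 .
\ee

\noindent{\bf Step 3 : Most points are zeros of $h_e$.} Take $w=h_e\,e$ in (\ref{flat}), with $e\in P$ a unit vector. Almost everywhere on $\{h_e=0\}$ we have $dw=0$. Almost everywhere on $\{h_e>0\}\setminus Z_k$, (\ref{eikonal}) and (\ref{sing}) give
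\[
\langle du,dw\rangle=|d(e\cdot u)|^2+\langle d(e\cdot u),d(h_e-e\cdot u)\rangle\ge\tfrac1{10}\la^2-|\pi^\perp du|^2 .
\]
By (\ref{tilt}), $\nu_k(\{h_e>0\})$ is negligible.

\medskip
\noindent{\bf Step 4 : Conclusion.} Let $G$ be the set of lemma \ref{lm-cross}, with $\beta=\tau r$. By steps 1 and 3, $\nu_k(Q\setminus G)$ is negligible. By that lemma and the area formula,
\[
\int_GJ\,dx\le\mathcal H^2(L(Q))=|\p_1u_\infty\wedge\p_2u_\infty|(0)\ |Q| .
\]
Combining this with (\ref{setup}), (\ref{tilt}) and (\ref{sing}), and letting $k\to\infty$, we obtain $\Theta(0)\le|\p_1u_\infty\wedge\p_2u_\infty|(0)+C\tau$. Now let $\tau\to0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of theorem \ref{th-local}.} By lemma \ref{lm-one} and the lower semicontinuity of the energy,
\[
\Theta\le|\p_1u_\infty\wedge\p_2u_\infty|\le\tfrac12|\nabla u_\infty|^2\le\Theta\qquad\mbox{a.e.}
\]
All these are therefore equalities. The middle one says that $u_\infty$ is weakly conformal. The last one, with lemma \ref{lm-ac}, says that every subsequential limit of $\nu_k$ equals $\frac12|\nabla u_\infty|^2dx$. So the convergence is strong in $W^{1,2}_{loc}(B)$. \hfill$\Box$

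\section{The proof of theorem \ref{th-main}.}

Concentration of the area and degeneration of the conformal class are both removed by the following operation.

\begin{Lm}\label{lm-cut}{\bf[Cutting along a Short Curve]}
Let $(u_k)$ be almost minimal. Assume that each $\Sigma_k$ contains a conformal copy of $\{1<|z|<2\}$, whose $\nu_k$-measure tends to zero. Then one can cut $\Sigma_k$ along a circle $c_k=\{|z|=t_k\}$ and attach two discs, obtaining a closed Riemann surface $\Sigma_k'$, so that the following holds along a subsequence. The map $u_k$ extends to a smooth map $u_k':\Sigma'_k\to N^n$, whose energy on the two discs tends to zero, and $(u_k')$ is almost minimal on each component of $\Sigma'_k$.
\end{Lm}

\noindent{\bf Proof of lemma \ref{lm-cut}.} Choose $t_k$ such that $\int_0^{2\pi}|\p_\theta u_k(t_ke^{i\theta})|^2d\theta\to0$. Along a subsequence, $u_k(c_k)$ shrinks to a point $q\in N^n$. Attach the disc $\{|z|\le t_k\}$ to the outer side of the cut, and the disc $\{|z|\ge t_k\}\cup\{\infty\}$ to the inner side. On each disc take the harmonic extension of $u_k|_{c_k}$, interpolate it with $u_k$ in a very thin layer along $c_k$, and project onto $N^n$. The resulting map $u'_k$ is smooth. The energies of the discs tend to zero and their images shrink to $q$. Adding the discs to $Z_k$ gives (a).

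To prove (b), let $w$ be defined on one component, with $\|w\|_{u_k'}\le1$, and extend it by zero to the other component if there is one. Fix $s\in(0,1)$. Let $\chi:\R^m\to[0,1]$ be $(1/s)$-Lipschitz, equal to $0$ on $B_s^m(q)$ and to $1$ outside $B^m_{2s}(q)$. For large $k$, the function $w_1:=\chi(u_k')\,w$ vanishes near the two discs, so it can be regarded as a function on $\Sigma_k$. A path in $\Sigma_k$ either avoids $c_k$, or begins and ends with paths of $\Sigma_k'$ joining its endpoints to points where $w_1=0$. Hence $\|w_1\|_{u_k}\le C/s$, and
\[
|\T_{u_k'}(w_1)|=|\T_{u_k}(w_1)|\le C\ep_k/s .
\]
The remainder $w-w_1$ vanishes where $u_k'\notin B^m_{2s}(q)$, and $\|w-w_1\|_{u'_k}\le C/s$. By lemma \ref{lm-upper} for $(u_k)$, we get $|\T_{u_k'}(w-w_1)|\le Cs+o(1)$. Both bounds are uniform in $w$. Let $k\to\infty$, and then $s\to0$. \hfill$\Box$

\medskip
We use Mumford's compactness theorem \cite{Mu}, together with the collar lemma, in the following form (see \cite{Hum}; the case of tori is elementary). {\it A sequence of closed connected Riemann surfaces $\Sigma_k$ of genus $g\ge1$ has a subsequence of one of two kinds.}
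\begin{itemize}
\item[(1)] {\it The $\Sigma_k$ contain non-contractible annuli whose conformal moduli tend to infinity.}
\item[(2)] {\it After orientation preserving identifications with a fixed surface, the $\Sigma_k$ carry conformal metrics $h_k$ of constant curvature which converge smoothly to a metric $h_0$.}
\end{itemize}
For $g=0$, (2) holds by uniformization. In case (2), the exponential maps provide around each point $h_k$-conformal charts which converge smoothly to an $h_0$-conformal chart.

\begin{Th}\label{th-compact}
Let $(u_k)$ be an almost minimal sequence of genus $g$. Then there exist a closed Riemann surface $S$ of genus at most $g$ and a weakly conformal target harmonic map $u_\infty:S\to N^n$ such that, along a subsequence, $\vf_{u_k}\rightharpoonup\vf_{u_\infty}$.
\end{Th}

\noindent{\bf Proof of theorem \ref{th-compact}.} We may assume $\nu_k(\Sigma_k)\to E$. We argue by induction on the pair $(g,\lfloor E/\ep_0\rfloor)$, ordered lexicographically. Suppose that lemma \ref{lm-cut} applies and produces pieces whose pairs are smaller. The genera of the pieces add up to at most $g$, and $\vf_{u_k'}-\vf_{u_k}$ has mass tending to zero. We then conclude by taking the disjoint union of the limits of the pieces.

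\medskip
\noindent{\bf Case 1 : The conformal class degenerates.} In case (1), the long annulus contains more and more disjoint copies of $\{1<|z|<2\}$, each homotopic to it. One of them has measure tending to zero, and we cut there. The curve is not contractible, so every piece has genus less than $g$.

\medskip
From now on (2) holds. If $g=0$ and $E>0$, we identify $\Sigma_k$ with $\C\cup\{\infty\}$ and use a translation and a dilation to arrange that
\[
\nu_k(B_1(0))=\max_{z\in\C}\nu_k(B_1(z))=\tfrac12\nu_k(\Sigma_k).
\]
In all cases we pass to a subsequence such that $\nu_k\rightharpoonup\nu_\infty$, and $u_k\rightharpoonup u_\infty$ weakly in $W^{1,2}$. If $g=0$, the normalization ensures that every atom of $\nu_\infty$, including one at $\infty$, has mass at most $E/2$.

\medskip
\noindent{\bf Case 2 : $\nu_\infty$ has an atom of mass $\alpha\ge\ep_0$.} In conformal charts centered at the atom, choose $r_k\to0$ so slowly that $\nu_k(B_{r_k})$ and $\nu_k(B_{2r_k})$ both tend to $\alpha$. Cut in the annulus between these two discs. One piece has genus $g$ and limiting energy $E-\alpha\le E-\ep_0$. The other is a sphere of limiting energy $\alpha$. Its genus is smaller if $g\ge1$, while $\alpha\le E-\alpha\le E-\ep_0$ if $g=0$. So both pairs are smaller.

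\medskip
\noindent{\bf Case 3 : Every atom has mass less than $\ep_0$.} Let $S$ be the fixed surface, with the conformal structure of $h_0$. Theorem \ref{th-local} applies near every point. So $u_\infty$ is weakly conformal and $u_k\to u_\infty$ strongly in $W^{1,2}(S)$. The integrand defining $\vf_u$ is continuous in $(u,du)$ and has quadratic growth, hence $\vf_{u_k}\rightharpoonup\vf_{u_\infty}$.

Let $\Omega$ be a domain with good boundary, and let $F$ be smooth and vanish near $u_\infty(\p\Omega)$. Along a subsequence, $F(u_k)=0$ on $\p\Omega$. By (\ref{rule}) and (b), $\T_{u_k}(\mathbf 1_\Omega F(u_k))\to0$. Strong convergence turns this into (\ref{targ}). \hfill$\Box$

\medskip
\noindent{\bf Proof of theorem \ref{th-main}.} Treating the components separately, we may assume that $\Sigma$ is connected. Take $u_k$ as in proposition \ref{pr-am}, so close to $\Phi_k$ in $C^1$ that $\vf_{u_k}-\vf_{\Phi_k}\rightharpoonup0$. Let $S$ and $\Phi_\infty:=u_\infty$ be given by theorem \ref{th-compact}. Then $\vf_{\Phi_k}\rightharpoonup\vf_{\Phi_\infty}$. Since $N^n$ is compact, the masses converge. By (\ref{entropy}) and the conformality of $\Phi_\infty$,
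\[
\lim_{k\to\infty}A^{\sigma_k}(\Phi_k)=\lim_{k\to\infty}\Area(\Phi_k)=\Area(\Phi_\infty)=\frac12\int_S|d\Phi_\infty|^2_{h_0}\,dvol_{h_0}.
\]
Finally, take $\Omega=S$ in (\ref{targ}), with $F$ tangent to $N^n$. The term containing $A$ vanishes. By conformality, the remaining term is the first variation of $\vf_{\Phi_\infty}$ along $F$. Hence $\vf_{\Phi_\infty}$ is stationary. \hfill$\Box$

\end{document}
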